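\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\CoNP}{\mathsf{coNP}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{A complexity dichotomy for max-closed semilinear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A constraint is max-closed if the componentwise maximum of two
  solutions is again a solution. Over finite domains, such constraints
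  are easy to solve. For semilinear constraints over the rationals,
  the complexity has been open, and the recent polynomial-time
  algorithm for mean-payoff games only covers a special case. We show
  that the problem is $\NP$-complete, already for the three relations
  $x\leq\max(y,z)$, $y=x+1$ and $y=2x$. We also locate the border of
  tractability: adding non-strict max-closed relations to max-atoms
  gives an $\NP$-complete problem if one of them has slope larger
  than~$1$ somewhere, and a problem in $\Poly$ otherwise. The proofs
  use a guessing method that resembles one developed for ARRIVAL.
\end{abstract}

\maketitle

\section{INTRODUCTION}\label{sec:intro}

In plain words, this paper is about the following question.
\begin{quotation}
  A number of rational quantities have to be chosen, subject to
  constraints that are made from linear inequalities with ``and'' and
  ``or''. No constraint ever forces a compromise: if it accepts two
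  choices, it also accepts the choice that takes the larger of the two
  values for every quantity.

  How hard is it to decide whether all constraints can be met at once?
\end{quotation}

This is the satisfaction problem for \emph{max-closed semilinear
constraints}. Over a finite ordered domain, max-closed constraints are
one of the classical tractable classes~\cite{JC}: we start with all
values at the top and lower them as long as some constraint demands
it. Over the rationals, this process may go on forever. Bodirsky and
Mamino~\cite{BM,BMsurvey} studied the rational case and left its
complexity open. The problem is in $\NP$, but not even membership in
$\CoNP$ was known.

Several subclasses are well understood. Systems of \emph{max-atoms}
$x\leq\max(y,z)+c$ are equivalent to mean-payoff games~\cite{MSS,BNR}.
Max-closed constraints that are invariant under adding the same number
to all variables can be decided in $\NP\cap\CoNP$~\cite{BM}. A fixed
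max-closed language that only compares multiples of variables with
each other or with constants is tractable~\cite{BMV}. Very recently,
OpenAI~\cite{OpenAI} gave a polynomial-time algorithm that, as
explained by Fearnley~\cite{Fearnley}, finds approximate fixed points
of contractions in the maximum norm. This puts mean-payoff games and
simple stochastic games in $\Poly$, and one could hope that general
max-closed constraints are next.

The known hardness results do not stand in the way of this hope, as
they all use something that is not available here. Monotone
inequalities in two variables are $\NP$-hard over the
integers~\cite{Lagarias}, because of rounding. Equations with $\min$,
$\max$ and nonnegative coefficients are $\NP$-hard~\cite{CLSS}, but
such equations are not max-closed in general. The least fixed point of
a monotone function of one variable is $\NP$-hard to find~\cite{EPRY},
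if the function is given by a Boolean circuit that can read the bits
of its argument.

Closely related questions have come up in two other areas. Exact
interval analysis of programs amounts to finding the least solution of
integer equations with $\min$, $\max$ and $+$. Gawlitza and
Seidl~\cite{GS07,GS08} solve these by strategy iteration and show that
they are at least as hard as parity games; polynomial time has been
achieved when each minimum has a constant argument~\cite{GLRSSW}. In
max-plus algebra, Gaubert and Sergeev~\cite{GaS} solve the two-sided
eigenproblem in pseudo-polynomial time. We are not aware of a
polynomial-time algorithm or an $\NP$-hardness proof for either
problem.

We prove that max-closed semilinear constraints are $\NP$-complete,
and that the two related problems are $\NP$-hard. We then determine
exactly which non-strict max-closed relations can be added to
max-atoms without losing tractability. The answer depends on a single
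feature: whether a relation lets an upper bound grow faster than the
variables it depends on. Discontinuous jumps, on the other hand, turn
out to be harmless. The classification does not cover relations with
strict inequalities.

Our method resembles the subexponential algorithm of G\"artner,
Haslebacher and Hoang~\cite{GHH} for ARRIVAL, the problem of
predicting where a train ends up in a network of alternating switches.
They cut the network at a few vertices, guess what leaves these
vertices, and show that what comes back depends monotonically on the
guess. Correct guesses are then Tarski fixed points. We use a similar
scheme in two ways. For hardness, we build switches out of max-atoms
and use them to \emph{design} the response to a single guessed number.
For the algorithm, we guess on which side of each jump the solution
lies, and we show that the response to this guess is monotone as well.

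Two ingredients are not ours. Repeatedly taking maxima and
minima of shifted functions, in order to obtain exponentially many
linear pieces and to encode formulas in them, is a technique of
Fearnley, Ibsen-Jensen and Savani~\cite{FIS} for priced timed games.
What we need in addition is that every intermediate function stays
monotone, and that the result can be compared with the guess. Our
algorithm calls the contraction algorithm of~\cite{OpenAI,Fearnley} as
a subroutine; the hardness proofs do not depend on it.

\section{MAX-CLOSED CONSTRAINTS}\label{sec:prelim}

Vectors are compared componentwise, $\one$ is the all-ones vector, and
$\|\cdot\|$ is the maximum norm. A function $f$ is \emph{monotone} if
$x\leq y$ implies $f(x)\leq f(y)$, and \emph{nonexpansive} if
$\|f(x)-f(y)\|\leq\|x-y\|$. We use Tarski's theorem~\cite{Tarski} in
the following form: a monotone map $G$ from a complete lattice to
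itself has a greatest fixed point, and this point is above every $x$
with $x\leq G(x)$.

A relation $R\subseteq\R^k$ is \emph{semilinear} if it is defined by a
Boolean combination of linear inequalities with rational coefficients.
It is \emph{non-strict} if it is a finite union of closed rational
polyhedra, and \emph{max-closed} if it contains the componentwise
maximum of any two of its points.

For a finite set $\Gamma$ of semilinear relations, $\CSP(\Gamma)$ is
the problem of deciding whether a given conjunction of constraints
$(x_{v_1},\ldots,x_{v_k})\in R$ with $R\in\Gamma$ has a solution. In
$\CSP^+(\Gamma)$, the instance may also contain \emph{basic
constraints}
\[
  x\leq\max(y,z)+c,\qquad x\leq c,\qquad x\geq c,
\]
where the rational numbers $c$ are part of the input and written in
binary. All basic constraints are max-closed. We work over the reals;
the next lemma shows that this makes no difference.

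\begin{lemma}\label{lem:small}
  Let $\Gamma$ be a finite set of semilinear relations. Every
  satisfiable instance of $\CSP^+(\Gamma)$ has a rational solution of
  polynomial bit size. In particular, $\CSP(\Gamma)$ and
  $\CSP^+(\Gamma)$ are in $\NP$.
\end{lemma}

\begin{proof}
  Write each constraint in disjunctive normal form. A solution
  satisfies one disjunct of each constraint. These disjuncts form a
  feasible system of strict and non-strict linear inequalities of
  polynomial size, and such a system has a rational solution of
  polynomial size~\cite[Chapter~10]{Schrijver}.
\end{proof}

\subsection{Bound functions}

A non-strict max-closed relation can be read as a list of monotone
upper bounds, one for each of its variables.

\begin{definition}[Bound Function]\label{def:bound}
  Let $R\subseteq\R^k$ be non-strict and max-closed. Its $i$-th
  \emph{bound function} is
  \[
    f_i(y)=\max\{x_i : x\in R,\ x\leq y\},\qquad y\in\R^k,
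  \]
  where $\max\emptyset=-\infty$.
\end{definition}

The maximum exists, since we are solving finitely many linear programs
whose values are at most $y_i$.

\begin{lemma}\label{lem:bound}
  Let $R\subseteq\R^k$ be non-strict and max-closed, with bound
  functions $f_1,\ldots,f_k$.
  \begin{itemize}
  \item[(i)] $y\in R$ if and only if $y_i\leq f_i(y)$ for all $i$.
  \item[(ii)] Each $f_i$ is monotone, and its hypograph
    $\{(y,t):t\leq f_i(y)\}$ is a finite union of closed rational
    polyhedra. In particular, $f_i$ is upper semicontinuous.
  \item[(iii)] For each $i$, there is a finite arrangement of rational
    hyperplanes such that on each of its open cells, $f_i$ is either a
    rational affine function or identically $-\infty$.
  \end{itemize}
\end{lemma}

\begin{proof}
  If $y\in R$, then $f_i(y)=y_i$ for all $i$. Conversely, if
  $y_i\leq f_i(y)$ for all $i$, there are points $x^i\in R$ with
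  $x^i\leq y$ and $x^i_i=y_i$. Their componentwise maximum is $y$, so
  $y\in R$. This proves (i).

  Monotonicity is immediate. The hypograph is the projection of the
  set $\{(x,y,t): x\in R,\ x\leq y,\ t\leq x_i\}$, which gives (ii).
  Each polyhedron in this projection has the form
  $\{(y,t): y\in P,\ t\leq\min_j g_j(y)\}$, for a polyhedron $P$ and
  affine functions $g_j$. For (iii), take the hyperplanes that define
  the sets $P$, and those on which two different functions $g_j$
  agree, over all these polyhedra.
\end{proof}

\begin{definition}[Steep Relation]\label{def:steep}
  A non-strict max-closed relation is \emph{steep} if, on some
  nonempty open set, one of its bound functions is an affine function
  whose linear coefficients sum to more than~$1$.
\end{definition}

For example, $x\leq 2y$ and $x\leq y+z$ are steep. The relations
$x\leq y/2$ and $x\leq(y+z)/2$ are not. Neither is the relation
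``$x\leq0$ or $y+z\geq1$'', although its first bound function jumps.

\section{A FRAMEWORK FOR GUESSING}\label{sec:framework}

\subsection{The idea}

In~\cite{GHH}, flow conservation is given up at a set $S$ of vertices,
and the outflows at $S$ are guessed. The remaining constraints have an
extremal solution, whose inflows at $S$ are the response to the guess.
If $S$ is a feedback vertex set, the response can be evaluated in
topological order. A fixed point of the response is a solution of the
original problem.

These steps also make sense for monotone upper bounds, with one
difference. For ARRIVAL, \emph{every} fixed point decides the
instance, and binary search finds one. Here, a fixed point may violate
the lower bounds of the instance while a larger one satisfies them. So
we need the \emph{greatest} fixed point, and it matters how often the
response can cross the diagonal.

We will see that for $|S|=1$, the crossings can already be as
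complicated as the satisfying assignments of a formula
(Theorem~\ref{thm:formula}). If no relation is steep, there is a
different kind of guess that ranges over a lattice of small height,
and then the extremal fixed point is easy to reach
(Section~\ref{sec:guesswalls}).

\subsection{Circuits and responses}

A \emph{circuit} with input $w$ is a sequence of \emph{gates}
$z_j=\phi_j(w,z_1,\ldots,z_{j-1})$, $j=1,\ldots,m$, with monotone
functions $\phi_j$. We only evaluate it at inputs for which all gates
have finite values. The value of $z_m$ is the \emph{response} $F(w)$
to the \emph{guess} $w$. The \emph{system of the circuit} consists of
the constraints
\begin{equation}\label{eq:system}
  z_j\leq\phi_j(w,z_1,\ldots,z_{j-1})\quad(j=1,\ldots,m),
  \qquad\qquad w\leq z_m .
\end{equation}
The last one is the \emph{feedback constraint}. Every cyclic
dependency in \eqref{eq:system} passes through $w$.

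A \emph{basic gate} is a constant, a shift $z+c$, or the maximum or
minimum of two earlier values. For such a gate, the constraint in
\eqref{eq:system} can be written with one or two basic constraints. A
circuit of basic gates is nonexpansive in its inputs.

\begin{lemma}[Correct guesses]\label{lem:guess}
  The system \eqref{eq:system} has a solution with a given value of
  $w$ if and only if $w\leq F(w)$. In this case, evaluating all gates
  at $w$ gives a solution.
\end{lemma}

\begin{proof}
  Let $\hat z_j$ be the value of gate $j$ at $w$. These values satisfy
  the gate constraints with equality, so they form a solution if
  $w\leq\hat z_m=F(w)$. Conversely, monotonicity and induction on $j$
  show that every solution with this $w$ has $z_j\leq\hat z_j$. Hence
  $w\leq z_m\leq F(w)$.
\end{proof}

\subsection{The Switch Procedure}

A switch in ARRIVAL splits $w$ trains into $\lceil w/2\rceil$ and
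$\lfloor w/2\rfloor$. Both parts are monotone in $w$, and their sum is
$w$. Yet their difference is far from monotone: it is the parity of
$w$. Algorithm~\ref{alg:switch} (Switch Procedure) achieves the same
effect for real numbers, with basic gates only. Each round preserves
the sum of two values and halves the bound on their difference.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{values $p,q$; a rational $D>0$ and an integer $r\geq1$}
\KwOut{gates $a_j,b_j,p_j,q_j$ for $j=1,\ldots,r$}
$p_0\gets\max(p,q)$;\quad $q_0\gets\min(p,q)$\;
\For{$j=1,\ldots,r$}{
  $a_j\gets p_{j-1}-D/2^j$;\quad $b_j\gets q_{j-1}+D/2^j$\;
  $p_j\gets\max(a_j,b_j)$;\quad $q_j\gets\min(a_j,b_j)$\;
}
\caption{Switch Procedure}\label{alg:switch}
\end{algorithm}

\begin{lemma}\label{lem:switch}
  In Algorithm~\ref{alg:switch} (Switch Procedure), let
  $\mu=(p+q)/2$ and $\eta=D/2^{r+1}$, and define
  \[
    s_0=|p-q|/2,\qquad u_j=s_{j-1}-D/2^j,\qquad s_j=|u_j|
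    \qquad(j=1,\ldots,r).
  \]
  \begin{itemize}
  \item[(i)] $a_j=\mu+u_j$, $b_j=\mu-u_j$, $p_j=\mu+s_j$ and
    $q_j=\mu-s_j$.
  \item[(ii)] If $s_0\leq D$, then $|p_r-\mu|\leq D/2^r$.
  \item[(iii)] For every $\sigma\in\{-1,1\}^r$, there is a value of
    $s_0$ in $[0,D]$, an integer multiple of $\eta$, for which
    $\sigma_ju_j\geq\eta$ holds for all $j$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We have $p_0=\mu+s_0$ and $q_0=\mu-s_0$, and (i) follows by
  induction. If $0\leq s_{j-1}\leq D/2^{j-1}$, then
  $0\leq s_j\leq D/2^j$. This gives (ii).

  For (iii), we run the recursion backwards. Put $s_r=\eta$ and
  $s_{j-1}=D/2^j+\sigma_js_j$. All these numbers are multiples of
  $\eta$, and downward induction shows that
  $\eta\leq s_j\leq D/2^j-\eta$. Running the recursion forwards from
  this $s_0$ reproduces the same $s_j$, with $u_j=\sigma_js_j$.
\end{proof}

As an example, let $D=8$ and $r=2$. For $s_0=1,3,5,7$, the pair
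$(u_1,u_2)$ is $(-3,1)$, $(-1,-1)$, $(1,-1)$ and $(3,1)$. In general,
the signs run through a Gray code.

\subsection{Formulas as responses}

Now we feed the switch with $p=2w$ and $q=0$. Then $\mu=w$, so every
gate $a_j$ or $b_j$ carries the guess itself, plus a deviation whose
sign we can use as a truth value.

\begin{theorem}[Every formula is a response]\label{thm:formula}
  Let $\varphi$ be a 3-CNF formula in $r$ variables, $D>0$ rational,
  and $\eta=D/2^{r+1}$. In polynomial time, we can construct a circuit
  with inputs $p,q$ and $O(|\varphi|)$ gates, all of them maxima,
  minima or shifts by $\pm D/2^j$ with $1\leq j\leq r$, whose output
  $H(p)$ for $q=0$ has the following properties.
  \begin{itemize}
  \item[(i)] If $\varphi$ is satisfiable, then $H(2w)\geq w+\eta$ for
    some $w\in[0,D]$ that is an integer multiple of $\eta$.
  \item[(ii)] If $\varphi$ is unsatisfiable, then $H(2w)\leq w$ for
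    all $w\in\R$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Apply Algorithm~\ref{alg:switch} (Switch Procedure) to $p$ and $q$.
  We represent the $j$-th variable of $\varphi$ by $a_j$ and its
  negation by $b_j$. For each clause, we take the maximum of the gates
  that represent its literals, and $H$ is the minimum over all
  clauses.

  Let $p=2w$ and $q=0$, so that $\mu=w$ and $s_0=|w|$. By
  Lemma~\ref{lem:switch}~(i),
  \[
    H(2w)=w+\min_{C}\ \max_{\ell\in C}\ u(\ell),
  \]
  where $C$ ranges over the clauses, $u(\ell)=u_j$ if $\ell$ is the
  $j$-th variable, and $u(\ell)=-u_j$ if $\ell$ is its negation.

  Given a satisfying assignment, let $\sigma_j=1$ for the true and
  $\sigma_j=-1$ for the false variables, and let $w$ be the value from
  Lemma~\ref{lem:switch}~(iii). Then $u(\ell)\geq\eta$ for every true
  literal, which proves (i). Conversely, suppose that $H(2w)>w$. Then
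  each clause has a literal with $u(\ell)>0$. We satisfy $\varphi$ by
  making the $j$-th variable true exactly if $u_j>0$. This proves
  (ii).
\end{proof}

\section{NP-COMPLETENESS}\label{sec:np}

The only step above that is not a basic gate is the doubling of the
guess. So one doubling is all that we need to add.

\begin{theorem}\label{thm:np}
  Let $\Gamma_0$ consist of the three max-closed relations
  \[
    x\leq\max(y,z),\qquad y=x+1,\qquad y=2x .
  \]
  Then $\CSP(\Gamma_0)$ is $\NP$-complete.
\end{theorem}

\begin{proof}
  Membership in $\NP$ is Lemma~\ref{lem:small}. Given a 3-CNF formula
  $\varphi$ in $r$ variables, we apply Theorem~\ref{thm:formula} with
  $D=2^{r+1}$, so that $\eta=1$. Consider the circuit with the gates
  $p=2w$ and $q=0$, followed by $H$ and a shift by $-1$. Its response
  is $F(w)=H(2w)-1$. By Lemma~\ref{lem:guess} and
  Theorem~\ref{thm:formula}, its system has a solution if and only if
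  $\varphi$ is satisfiable. By the second part of
  Lemma~\ref{lem:guess}, this remains true if we impose some of the
  gate constraints with equality. We do so for $p$, $q$ and all
  shifts.

  It remains to express the system in $\Gamma_0$. An inequality
  $x\leq y$ is $x\leq\max(y,y)$, which takes care of minima and of the
  feedback constraint. The equation $q=0$ is $q=2q$. Every shift has
  the form $y=x+2^k$ with $0\leq k\leq r$, after exchanging $x$ and
  $y$ if necessary. With new variables $x',y'$, we write it as
  \[
    x=2^kx',\qquad y'=x'+1,\qquad y=2^ky',
  \]
  and each multiplication by $2^k$ becomes a chain of $k$ doublings.
  The resulting instance has polynomial size.
\end{proof}

None of the three relations can be spared. Without the first, we have
linear equations. Without the second, the zero vector is a solution.
Without the third, we have max-atoms with small
constants~\cite{BNR}.

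Before the translation to $\Gamma_0$, the system has
$N=O(|\varphi|)$ constraints, with constants of $O(N)$ bits, and only
$p\leq2w$ is not basic. Under the exponential time
hypothesis~\cite{IPZ}, such systems can therefore not be decided in
time $2^{o(N)}$. In this sense, the subexponential bound of~\cite{GHH}
has no counterpart here.

We now turn to the two related problems from Section~\ref{sec:intro}.

\begin{corollary}\label{cor:interval}
  Consider systems of equations $x_i=e_i$ over
  $\Z\cup\{-\infty,\infty\}$, where the expressions $e_i$ are built
  from variables and integer constants with $\min$, $\max$ and $+$. It
  is $\NP$-hard to decide whether a given variable is finite in the
  least solution, even if only one addition has two non-constant
  arguments.
\end{corollary}

\begin{proof}
  Let $D=2^{r+1}$ again. We take the equations $p=w+w$ and $q=0$, one
  equation for each gate of $H$, and $w=\min(D,H-1)$. If $\varphi$ is
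  satisfiable, the integer $w$ from Theorem~\ref{thm:formula}~(i) and
  the resulting gate values satisfy $x_i\leq e_i$ for all $i$. By
  Tarski's theorem, $w>-\infty$ in the greatest solution, and
  $w\leq D$ holds anyway. Conversely, a solution with finite $w$ has
  $w\leq H(2w)-1$, so $\varphi$ is satisfiable. Finally, negating all
  variables and constants exchanges $\min$ with $\max$, and the
  greatest solution with the least one.
\end{proof}

If we identify $x$ with the interval $(-\infty,x]$, the three
operations become intersection, join and addition of intervals. So it
is also $\NP$-hard to find least solutions of interval equations.

\begin{corollary}\label{cor:eigen}
  Given matrices $A,B$ with entries in $\Z\cup\{-\infty\}$, it is
  $\NP$-hard to decide whether there are $\lambda\in\R$ and a vector
  $x$ over $\R\cup\{-\infty\}$, not identically $-\infty$, such that
  \begin{equation}\label{eq:eigen}
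    \max_j\,(A_{ij}+x_j)=\lambda+\max_j\,(B_{ij}+x_j)
    \qquad\text{for all }i .
  \end{equation}
\end{corollary}

\begin{proof}
  Here the eigenvalue plays the role of the guess. Take the system
  \eqref{eq:system} from the proof of Theorem~\ref{thm:np}, and
  replace the constraints for $p$ and $q$ by $w=\lambda+q$ and
  $p=\lambda+w$. All other constraints are max-atoms. For every
  variable $y$, we add a copy $\hat y$ and the equation
  $\hat y=\lambda+y$. A max-atom $y\leq\max(z,z')+c$ can now be
  written as
  \[
    \max(\hat y,\ \hat z+c,\ \hat z'+c)=\lambda+\max(z+c,\ z'+c).
  \]
  So all constraints have the form \eqref{eq:eigen}.

  If $\varphi$ is satisfiable, a solution of the original system with
  $q=0$ and $p=2w$ works for $\lambda=w$. Conversely, consider any
  solution of \eqref{eq:eigen}. If $q=-\infty$, then $w$, $p$, all
  gates in their order, and all copies are $-\infty$, which is
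  excluded. So $q$ is finite, and by subtracting it from all variables
  we may assume $q=0$. Then $w=\lambda$ and $p=2w$. As in
  Lemma~\ref{lem:guess}, we get $w\leq H(2w)-1$, so $\varphi$ is
  satisfiable.
\end{proof}

\section{THE DICHOTOMY}\label{sec:dichotomy}

This section shows that steepness is the only source of hardness.

\begin{theorem}\label{thm:dichotomy}
  Let $\Gamma$ be a finite set of non-strict max-closed semilinear
  relations. If $\Gamma$ contains a steep relation, then
  $\CSP^+(\Gamma)$ is $\NP$-complete. Otherwise, $\CSP^+(\Gamma)$ is
  in $\Poly$.
\end{theorem}

We prove the first statement in Section~\ref{sec:steep}, and the
second one in Sections~\ref{sec:walls} to~\ref{sec:guesswalls}.

\subsection{Steep relations}\label{sec:steep}

A steep relation gives us some slope $\alpha>1$ on some short
interval, while Theorem~\ref{thm:formula} asks for slope $2$. We get
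there by amplifying the slope and then scaling it down. For the second
step, we use the switch as an approximate averaging device.

\begin{lemma}\label{lem:scale}
  Let $\theta\in(0,1]$ and $X>0$ be rational, and let $k\geq1$. In
  polynomial time, we can construct a circuit of $O(k^2)$ basic gates
  whose output differs from $\theta x$ by at most $3X/2^k$, for every
  input $x\in[0,X]$.
\end{lemma}

\begin{proof}
  Let $e=X/2^k$, and choose bits $\beta_1,\ldots,\beta_k$ with
  $|\theta-\sum_j\beta_j2^{-j}|\leq2^{-k}$. The numbers $\zeta_k=0$
  and $\zeta_{j-1}=(\zeta_j+\beta_jx)/2$ lie in $[0,X]$, and
  $\zeta_0=x\sum_j\beta_j2^{-j}$. Hence $|\zeta_0-\theta x|\leq e$.

  The circuit imitates this recursion. We set $z_k=0$, and $z_{j-1}$
  is the gate $p_k$ of Algorithm~\ref{alg:switch} (Switch Procedure)
  with $D=X$ and $r=k$, applied to $z_j$ and $\beta_jx$. Note that
  $\beta_jx$ is either $x$ or the constant $0$. We claim that
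  $|z_j-\zeta_j|\leq2e$ for all $j$. If this holds for $j$, then
  $|z_j-\beta_jx|\leq X+2e\leq2X$. By Lemma~\ref{lem:switch}~(ii),
  $z_{j-1}$ is then within $e$ of $(z_j+\beta_jx)/2$, which in turn is
  within $e$ of $\zeta_{j-1}$. The claim follows, and $z_0$ is the
  desired output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, first statement]
  Let $R\in\Gamma$ be steep, as witnessed by its bound function $f_i$.
  Then there are a rational point $y^\circ$ and rational numbers
  $\alpha>1$ and $\delta>0$ such that the monotone function
  \[
    h(t)=f_i(y^\circ+t\one)-f_i(y^\circ)
  \]
  satisfies $h(t)=\alpha t$ for $t\in[0,\delta]$. We may use $h$ as a
  gate. Indeed, $z\leq h(t)$ holds if and only if there is an $x\in R$
  with $x_j\leq t+y^\circ_j$ for all $j$, and
  $z\leq x_i-f_i(y^\circ)$. This is one $R$-constraint and some basic
  constraints.

  Fix $\ell$ with $\alpha^\ell\geq2$, and put $D=\delta/\alpha^\ell$.
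  All numbers so far only depend on $R$. Given a 3-CNF formula
  $\varphi$ in $r$ variables, let $H$ and $\eta=D/2^{r+1}$ be as in
  Theorem~\ref{thm:formula}. For $w\in[0,D]$, a chain of $\ell$ gates
  $h$ computes $\alpha^\ell w\in[0,\delta]$. To this value, we apply
  Lemma~\ref{lem:scale} with $\theta=2/\alpha^\ell$, $X=\delta$ and a
  suitable $k=r+O(1)$. We obtain a gate $p$ with $|p-2w|\leq\eta/4$.

  Let the response be $F(w)=H(p)-\eta/2$. Since $H$ is nonexpansive,
  \[
    H(2w)-3\eta/4\ \leq\ F(w)\ \leq\ H(2w)-\eta/4
    \qquad\text{for }w\in[0,D].
  \]
  By Theorem~\ref{thm:formula}, some $w\in[0,D]$ has $w\leq F(w)$ if
  and only if $\varphi$ is satisfiable. By Lemma~\ref{lem:guess}, the
  system of the circuit, together with $0\leq w\leq D$, is an instance
  of $\CSP^+(\Gamma)$ that is satisfiable exactly if $\varphi$ is.
  Membership in $\NP$ is Lemma~\ref{lem:small}.
\end{proof}

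\subsection{Walls}\label{sec:walls}

From now on, no relation in $\Gamma$ is steep. For every bound
function, we fix an arrangement as in Lemma~\ref{lem:bound}~(iii). A
bound function may still fail to be nonexpansive, because it may jump.
But it can only do so at special hyperplanes.

\begin{definition}[Wall]\label{def:wall}
  A \emph{wall} of a bound function is a hyperplane of its arrangement
  that can be written as $\{y:a^\top y=b\}$ with $a\geq0$. A point $y$
  is \emph{above} the wall if $a^\top y\geq b$, and \emph{below} it
  otherwise.
\end{definition}

If a point is below a wall, then so is every smaller point. We write
\[
  d(z,y)=\max\bigl(0,\ \max_j\,(z_j-y_j)\bigr).
\]

\begin{lemma}\label{lem:wall}
  Let $f$ be a bound function of a relation that is not steep. Suppose
  that $y$ is above every wall of $f$ that $z$ is above. Then
  $f(z)\leq f(y)+d(z,y)$.
\end{lemma}

\begin{proof}
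  If we move $y$ and $z$ by sufficiently small nonnegative vectors,
  they stay on the same side of every wall. As these vectors tend to
  zero, the values of $f$ tend to $f(y)$ and $f(z)$, because $f$ is
  monotone and upper semicontinuous. Choosing the vectors generically,
  we may therefore assume that $y$ and $z$ lie in open cells, and that
  no point of the segment between them lies on two hyperplanes of the
  arrangement.

  We walk along the segment from $y$ to $z$, in one unit of time.
  Inside a cell, $f$ is either $-\infty$ or affine. In the latter
  case, its linear coefficients are nonnegative and sum to at most
  $1$, so $f$ grows at a rate of at most $d(z,y)$.

  It remains to show that $f$ does not jump upwards when we pass from
  a cell $C$ to a cell $C'$ at a point $x$. We claim that some unit
  vector $e_j$ points from $C'$ into $C$ at $x$. If the hyperplane
  through $x$ is not a wall, its normal vector has entries of both
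  signs, and the claim is clear. If it is a wall, then it separates
  $y$ from $z$. By assumption, $y$ and $C$ are above it, and the claim
  holds again. For small $\varepsilon>0$, we thus have
  $x-\varepsilon e_j\in C'$ and $x+\varepsilon e_j\in C$, and
  $f(x-\varepsilon e_j)\leq f(x+\varepsilon e_j)$. Hence the limit of
  $f$ at $x$ from within $C'$ is at most its limit from within $C$.
  This includes the case that the latter is $-\infty$.
\end{proof}

\subsection{Greatest fixed points}

To evaluate a guess, we will need the following result.

\begin{theorem}[Contractions~{\cite{OpenAI}, \cite[Theorem~4.1]{Fearnley}}]
\label{thm:contraction}
  Let $g:[0,1]^n\to[0,1]^n$ satisfy
  $\|g(x)-g(y)\|\leq(1-\gamma)\|x-y\|$ for all $x,y$, where
  $0<\gamma<1$. Given an oracle for $g$, a point $x$ with
  $\|x-g(x)\|\leq\varepsilon$ can be found with a number of queries
  and a runtime that are polynomial in $n$, $\log(1/\varepsilon)$ and
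  $\log(1/\gamma)$.
\end{theorem}

We call a function \emph{explicit} if each of its components is given
as an expression in $\min$, $\max$ and rational affine functions. The
next lemma is a routine discounting and rounding argument.

\begin{lemma}\label{lem:gfp}
  Let $K$ be a positive integer and $B=[-K-1,K]^n$. The greatest fixed
  point of an explicit, monotone and nonexpansive map $G:B\to B$ can
  be computed exactly in polynomial time.
\end{lemma}

\begin{proof}
  Let $x^*$ be the greatest fixed point. Each way of ordering the
  affine functions that occur in $G$ defines a closed polytope
  $Q\subseteq B$ on which $G$ is affine. These polytopes cover $B$,
  and each of them has a description of polynomial size. Let $Q_0$ be
  the polytope of fixed points in $Q$. By the standard size bounds for
  linear programs~\cite[Chapter~10]{Schrijver} and Hoffman's error
  bound~\cite{Hoffman}, we can compute an integer $M$ of polynomial
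  bit size such that for every $Q$:
  \begin{itemize}
  \item[(a)] if $Q_0=\emptyset$, then $\|x-G(x)\|\geq1/M$ for all
    $x\in Q$;
  \item[(b)] otherwise, every $x\in Q$ has distance at most
    $M\|x-G(x)\|$ from $Q_0$, and the coordinates of the vertices of
    $Q_0$ have denominators at most $M$.
  \end{itemize}
  The point $x^*$ is a vertex of some $Q_0$, since it is the unique
  fixed point with the largest sum of coordinates.

  Let $\gamma=1/(8M^3(2K+1))$ and $g(x)=(1-\gamma)G(x)+\gamma K\one$.
  This is a monotone contraction of $B$, with a unique fixed point
  $\tilde x$. From $x^*\leq g(x^*)$, we get $x^*\leq\tilde x$.
  Moreover,
  \[
    \|\tilde x-G(\tilde x)\|=\gamma\,\|K\one-G(\tilde x)\|
    \leq 1/(8M^3).
  \]
  By (a) and (b), $G$ has a fixed point $x'$ within distance
  $1/(8M^2)$ of $\tilde x$. As $x'\leq x^*\leq\tilde x$, also
  $\|\tilde x-x^*\|\leq1/(8M^2)$.

  After rescaling $B$, Theorem~\ref{thm:contraction} yields a point
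  $x$ with $\|x-g(x)\|\leq\gamma/(8M^2)$, and hence
  $\|x-\tilde x\|\leq1/(8M^2)$. Thus $\|x-x^*\|<1/(2M^2)$, and we
  recover each coordinate of $x^*$ by continued
  fractions~\cite[Chapter~6]{Schrijver}.
\end{proof}

\subsection{Guessing the walls}\label{sec:guesswalls}

Consider an instance of $\CSP^+(\Gamma)$ with $n$ variables. By
Lemma~\ref{lem:small}, we can compute an integer $K$ of polynomial bit
size such that it suffices to look for solutions in $[-K,K]^n$. We add
these bounds to the instance, and we work in the slightly larger box
$B=[-K-1,K]^n$.

By Lemma~\ref{lem:bound}~(i), the instance is equivalent to a set of
\emph{lower bounds} $x_v\geq c$ and a set of \emph{rules}
$x_v\leq f(x_I)$, where $x_I$ is a tuple of variables. A rule is
either a basic constraint, or $f$ is a bound function of a relation in
$\Gamma$. A rule of the second kind gets its own copy of the walls of
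$f$, and we say that $x$ is below such a wall if $x_I$ is. The set
$\mathcal W$ of all these walls has size linear in the number of
constraints.

A \emph{guess} is a set $W\subseteq\mathcal W$ of walls that we
believe all solutions to be below. Given a guess, we relax every rule
to a nonexpansive one. For a basic rule, we let $f^W=f$. For any other
rule, with $f$ of arity $k$, let $Z$ be the set of points in
$[-K-1,K]^k$ that are below all walls of this rule in $W$, and define
\begin{equation}\label{eq:relax}
  f^W(y)=\max\Bigl(-K-1,\ \sup_{z\in Z}\bigl(f(z)-d(z,y)\bigr)\Bigr).
\end{equation}
We combine the relaxed rules into a map $G_W:B\to B$, where $G_W(x)_v$
is the minimum of $f^W(x_I)$ over all rules $x_v\leq f(x_I)$, or
$-K-1$ if this is larger. Note that $x_v\leq K$ is one of the rules.

Every function $y\mapsto-d(z,y)$ is monotone and nonexpansive, and
therefore so is $G_W$. Let $x^W$ be its greatest fixed point. The
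\emph{response} to the guess $W$ is the set
\[
  \Phi(W)=\{\text{walls in $\mathcal W$ that $x^W$ is below}\}.
\]

\begin{lemma}[Fixed points of the response decide the instance]
\label{lem:response}
  In this setting, the following statements hold.
  \begin{itemize}
  \item[(i)] $x^W$ and $\Phi(W)$ can be computed in polynomial time.
  \item[(ii)] $\Phi$ is monotone: $W\subseteq W'$ implies
    $\Phi(W)\subseteq\Phi(W')$.
  \item[(iii)] If a solution $x$ is below all walls in $W$, then
    $x\leq x^W$, and $x$ is below all walls in $\Phi(W)$.
  \item[(iv)] If $\Phi(W)=W$ and $x^W$ satisfies all lower bounds,
    then $x^W$ is a solution.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (i), it suffices by Lemma~\ref{lem:gfp} to make the functions
  \eqref{eq:relax} explicit. The hypograph of $f$ is a union of a
  constant number of polyhedra $P$, and the supremum in
  \eqref{eq:relax} is the maximum, over all $P$, of
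  \[
    \sup\{\,t-m:\ (z,t)\in P,\ z\in Z,\ m\geq0,\
    m\geq z_j-y_j\text{ for all }j\,\}.
  \]
  Feasibility of this program does not depend on $y$. We test it and
  discard the infeasible $P$. For the others, the value is finite, as
  $t\leq f(z)\leq K$, and it does not change if we make the
  inequalities that define $Z$ non-strict. The program has a constant
  number of variables and constraints. Fourier--Motzkin elimination
  thus expresses its value as a minimum of a constant number of affine
  functions of $y$, with coefficients of polynomial size.

  For (ii), a larger guess leads to smaller sets $Z$, so
  $G_{W'}\leq G_W$. Hence $x^{W'}\leq G_W(x^{W'})$, and Tarski's
  theorem gives $x^{W'}\leq x^W$. If $x^W$ is below a wall, then so is
  $x^{W'}$.

  In (iii), we have $x_I\in Z$ for every rule that is not basic.
  Taking $z=x_I$ in \eqref{eq:relax} shows that
  $f^W(x_I)\geq f(x_I)\geq x_v$. So $x\leq G_W(x)$, and therefore
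  $x\leq x^W$. The second claim follows from this.

  For (iv), let $x=x^W$ and consider a rule $x_v\leq f(x_I)$. As
  $G_W(x)_v=x_v>-K-1$, we have $x_v\leq f^W(x_I)$. For a basic rule,
  we are done. Otherwise, again by $x_v>-K-1$,
  \[
    x_v\leq\sup_{z\in Z}\bigl(f(z)-d(z,x_I)\bigr).
  \]
  If $z\in Z$ is above a wall of this rule, then the wall is not in
  $W=\Phi(W)$, so $x_I$ is above it as well. By Lemma~\ref{lem:wall},
  every term in the supremum is at most $f(x_I)$. Hence the rule
  holds.
\end{proof}

All that is left to do is to iterate the response, starting from the
empty guess.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{instance of $\CSP^+(\Gamma)$, where no relation in $\Gamma$ is
  steep}
\KwOut{a solution, or ``unsatisfiable''}
$W\gets\emptyset$\;
\While{$\Phi(W)\neq W$}{
  $W\gets\Phi(W)$\;
}
\lIf{$x^W$ satisfies all lower bounds}{\Return{$x^W$}}
\Return{``unsatisfiable''}\;
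\caption{Wall Procedure}\label{alg:wall}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, second statement]
  By Lemma~\ref{lem:response}~(ii), the guesses in
  Algorithm~\ref{alg:wall} (Wall Procedure) form an increasing chain.
  So there are at most $|\mathcal W|$ iterations, and by (i), each of
  them takes polynomial time. If the algorithm returns $x^W$, this is
  a solution by (iv).

  Conversely, let $x$ be a solution. By (iii) and induction, $x$ is
  below all walls of every guess that the algorithm makes. In
  particular, $x\leq x^W$ for the final guess $W$. Since $x$ satisfies
  all lower bounds, so does $x^W$, and the algorithm returns it.
\end{proof}

The proof also shows that the returned point is the greatest solution
in $[-K,K]^n$. For a steep language, no polynomial-time algorithm can
find this point unless $\Poly=\NP$.

\end{document}
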